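\documentclass[11pt,a4paper]{amsart}

\usepackage{cite,url,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mx}{\mathrm{max}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the mean curvature asymptotics for~Robin eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Q^\Omega_\alpha$ be the Laplacian in a bounded $C^3$ domain $\Omega\subset\mathbb{R}^\nu$
with the boundary condition $\partial u/\partial n=\alpha u$.
A theorem of Pankrashkin and Popoff states that each of its eigenvalues satisfies
\[
E_j(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mathrm{max}\,\alpha+\mathcal{O}(\alpha^{2/3}),
\quad \alpha\to+\infty,
\]
where $H_\mathrm{max}$ is the largest value of the mean curvature of $\partial\Omega$,
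and that the error is $\mathcal{O}(\alpha^{1/2})$ for $C^4$ domains.
We deduce both statements from one integration by parts involving the sine of the distance to the boundary.
The proof needs no bracketing, no expansion of the metric and no model operators.
\end{abstract}

\maketitle

\section{Introduction}

Let $\nu\ge 2$, and let $\Omega\subset\RR^\nu$ be a bounded domain whose boundary $S$,
connected or not, is of class $C^3$. We write $n$ for the outer unit normal.
For $\alpha>0$, the quadratic form
\[
q^\Omega_\alpha(u,u)=\int_\Omega|\nabla u|^2\dd x-\alpha\int_S |u|^2\dd S,
\quad u\in H^1(\Omega),
\]
generates a self-adjoint operator $Q^\Omega_\alpha$ in $L^2(\Omega)$, namely $-\Delta$
with the attractive Robin condition $\partial u/\partial n=\alpha u$ on $S$.
We are concerned with its eigenvalues
$E_1(Q^\Omega_\alpha)\le E_2(Q^\Omega_\alpha)\le\dots$, listed with multiplicity, when $\alpha$ is large.

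Their leading term is $-\alpha^2$, see \cite{LOS,LZ,LP} for the first eigenvalue and \cite{DK} for the others.
The next term was found for planar domains by Pankrashkin~\cite{P13} and by Exner, Minakov and Parnovski~\cite{EMP},
and in all dimensions by Pankrashkin and Popoff~\cite{PP15}. It involves the mean curvature
\[
H(s):=\frac{1}{\nu-1}\mathop{\mathrm{tr}}\dd n(s),\quad s\in S,
\]
which is positive for a ball, through the number $H_\mx:=\max_S H$.
The purpose of this note is to give a short proof of the following result, which is \cite[Theorem~1]{PP15}.

\begin{theorem}[Pankrashkin and Popoff]\label{thm1}
For every bounded $C^3$ domain $\Omega\subset\RR^\nu$, $\nu\ge2$, and every fixed $j\in\NN$,
\[
E_j(Q^\Omega_\alpha)=-\alpha^2-(\nu-1)H_\mx\,\alpha+\cO(\alpha^{2/3}),\quad \alpha\to+\infty.
\]
For $C^4$ domains the same holds with the error $\cO(\alpha^{1/2})$.
\end{theorem}

The proof occupies Section~\ref{sec2}.

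The argument of \cite{PP15} isolates a boundary layer by Dirichlet--Neumann bracketing,
writes the form in tubular coordinates, removes the Jacobian by a unitary transform, and
compares the result with operators built from the Laplace--Beltrami operator on $S$
and two one-dimensional Robin problems. Later works go further.
Helffer and Kachmar~\cite{HK} obtained complete expansions in the plane at a non-degenerate maximum of the curvature,
and Pankrashkin and Popoff~\cite{PP16} found an effective operator on $S$, from which Theorem~\ref{thm1} can be recovered.
Kova\v r\'\i k and Pankrashkin~\cite{KP} treated the first eigenvalue of the $p$-Laplacian in $C^{1,1}$ domains,
with the error $o(\alpha)$. The proofs in \cite{PP16,KP} also pass through bracketing,
the metric of the layer and one-dimensional eigenvalue problems.

Here we substitute $u=e^{-\alpha\rho}v$ in the whole of $\Omega$, where $\rho$ is a truncated distance to $S$
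satisfying $|\nabla\rho|^2=1-b^2\rho^2$ with a constant $b>0$.
The boundary integral disappears, both terms of the asymptotics split off exactly, and
what remains is a weighted Dirichlet integral with the potential
\[
b^2(\alpha\rho)^2+\alpha W, \quad\text{where } W=(\nu-1)(H_\mx-H) \text{ on } S.
\]
This potential is bounded from below by a fixed quadratic polynomial in $\alpha\rho$, which gives the lower bound.
For the upper bound no cancellation is left to follow, so estimates up to constant factors are enough.

Most of the ingredients are known. The substitution is the classical ground state transform.
The closest argument we know is that of Antunes, Freitas and Krej\v ci\v r\'\i k
\cite[proof of Theorem~4]{AFK}, who complete the same square for radial functions on shells and balls
and obtain lower bounds with the correct leading term.
For general domains, Pankrashkin~\cite{P20} obtains the leading term by applying the divergence theorem to an extension of $n$,
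and B\"ogli, Kennedy and Lang~\cite{BKL} deduce a bound $E_1(Q^\Omega_\alpha)\ge-\alpha^2-c\alpha$ from a trace inequality.
Functions of the distance to $S$ serve as comparison functions in the work of Savo~\cite{Sa}.
Our test functions are of the type used in \cite{KP}, and their tangential scales are those of~\cite{PP15}.
What we add is a choice of $\rho$ for which $1-|\nabla\rho|^2$ vanishes on $S$ to exactly the second order.
A first order zero, as in \cite{AFK}, spoils the coefficient of $\alpha$,
while with $|\nabla\rho|=1$ near $S$ nothing compensates for the variation of $\Delta\rho$ across the layer.
With our choice, a single identity gives both bounds.

\section{Asymptotics of the eigenvalues}\label{sec2}

Let $S$ be of class $C^k$ with $k\in\{3,4\}$, and put
\[
\Lambda_\alpha:=-\alpha^2-(\nu-1)H_\mx\,\alpha.
\]
We prove both assertions of Theorem~\ref{thm1} together by showing that
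\begin{equation}\label{eq-goal}
\Lambda_\alpha-C\le E_j(Q^\Omega_\alpha)\le\Lambda_\alpha+C\alpha^{2/k}
\quad\text{for large }\alpha.
\end{equation}
Here and below, $C$ stands for various positive constants independent of $\alpha$.
All functions are real-valued, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.
The only spectral tool is the min-max principle,
\begin{equation}\label{eq-minmax}
E_j(Q^\Omega_\alpha)=\min_{\substack{L\subset H^1(\Omega)\\ \dim L=j}}\
\max_{u\in L\setminus\{0\}}\frac{q^\Omega_\alpha(u,u)}{\|u\|^2}.
\end{equation}

\subsection{Truncation of the distance}

Let $d(x)$ be the distance from $x\in\overline\Omega$ to $S$.
We use the following standard facts, see \cite[Lemmas 14.16 and 14.17]{GT}.
There is $\delta>0$ such that $d$ is of class $C^k$ on $\{x\in\overline\Omega:\,d(x)<2\delta\}$,
with $|\nabla d|=1$ on this set, and
\begin{equation}\label{eq-dist}
\nabla d=-n,\quad \Delta d=-(\nu-1)H\quad\text{on } S.
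\end{equation}
Define
\[
b:=\frac{\pi}{2\delta},\qquad
\rho:=\frac1b\,\sin\big(b\min\{d,\delta\}\big),\qquad
W:=\Delta\rho+(\nu-1)H_\mx.
\]
In the layer $\Pi:=\{x\in\overline\Omega:\,d(x)<\delta\}$ we have
\begin{equation}\label{eq-der}
\nabla\rho=\cos(bd)\,\nabla d,\qquad \Delta\rho=\cos(bd)\,\Delta d-b^2\rho,
\end{equation}
and outside $\Pi$ we have $\rho=1/b$. Since $\cos(b\delta)=0$, the field $\nabla\rho$ is Lipschitz on $\overline\Omega$,
so $W\in L^\infty(\Omega)$. Moreover,
\begin{equation}\label{eq-rho}
|\nabla\rho|^2=1-b^2\rho^2\ \text{ in }\Omega,\qquad \nabla\rho=-n\ \text{ on } S.
\end{equation}

By \eqref{eq-dist} and \eqref{eq-der}, the function $W$ is of class $C^{k-2}$ on $\Pi$, with bounded gradient, and
\begin{equation}\label{eq-WS}
W=(\nu-1)(H_\mx-H)\ge0\quad\text{on } S.
\end{equation}
It follows that, for some $A>0$,
\begin{equation}\label{eq-Wlow}
W\ge-A\rho\quad\text{a.e. in }\Omega.
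\end{equation}
Indeed, for $x\in\Pi$ the mean value theorem on a shortest segment from $x$ to $S$ gives
$W(x)\ge-Cd(x)$, and $d\le\pi\rho/2$ in $\Pi$. Outside $\overline\Pi$, both $W$ and $\rho$ are constant, and $\rho>0$.

\subsection{Transformation of the form and lower bound}

\begin{lemma}\label{lem2}
Let $\alpha>0$, $u\in H^1(\Omega)$ and $v:=e^{\alpha\rho}u$. Then
\begin{equation}\label{eq-id}
q^\Omega_\alpha(u,u)-\Lambda_\alpha\|u\|^2
=\int_\Omega\Big[|\nabla v|^2+\big(b^2\alpha^2\rho^2+\alpha W\big)v^2\Big]e^{-2\alpha\rho}\,\dd x.
\end{equation}
\end{lemma}

\begin{proof}
As $\nabla\rho=-n$ on $S$, the divergence theorem for the $W^{1,1}$ field $u^2\nabla\rho$ reads
\[
-\int_S u^2\dd S=\int_\Omega\big(2u\,\nabla u\cdot\nabla\rho+u^2\Delta\rho\big)\dd x.
\]
We insert this in the form and complete the square:
\[
q^\Omega_\alpha(u,u)=\int_\Omega\Big[|\nabla u+\alpha u\nabla\rho|^2
+\big(\alpha\Delta\rho-\alpha^2|\nabla\rho|^2\big)u^2\Big]\dd x.
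\]
Here $\nabla u+\alpha u\nabla\rho=e^{-\alpha\rho}\nabla v$, and
$\alpha\Delta\rho-\alpha^2|\nabla\rho|^2=\Lambda_\alpha+b^2\alpha^2\rho^2+\alpha W$ by~\eqref{eq-rho}.
\end{proof}

In view of \eqref{eq-Wlow},
\[
b^2\alpha^2\rho^2+\alpha W\ge b^2(\alpha\rho)^2-A\,\alpha\rho\ge-\frac{A^2}{4b^2}.
\]
Hence \eqref{eq-id} and \eqref{eq-minmax} give $E_j(Q^\Omega_\alpha)\ge\Lambda_\alpha-A^2/(4b^2)$
for all $j\in\NN$ and $\alpha>0$. This is the lower bound in~\eqref{eq-goal}.

\subsection{Test functions and upper bound}

After a rigid motion we may assume that $0\in S$, $H(0)=H_\mx$ and $\nabla\rho(0)=(0,\dots,0,1)$.
The map
\[
x\mapsto(y,t),\qquad y:=(x_1,\dots,x_{\nu-1}),\quad t:=\rho(x),
\]
is of class $C^k$ on $\Pi$, its differential at $0$ is the identity, and we have $t=0$ on $S$ and $t>0$ in $\Omega$.
By the inverse function theorem, for some $r\in(0,1)$ it is a $C^k$ diffeomorphism from a compact neighborhood
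$U\subset\Pi$ of $0$ in $\overline\Omega$ onto the cylinder $\{|y|\le r,\ 0\le t\le r\}$.
By compactness,
\[
C^{-1}\dd y\,\dd t\le\dd x\le C\,\dd y\,\dd t,\qquad |\nabla_x v|\le C|\nabla_{y,t}\,v|
\quad\text{in } U.
\]

In these coordinates, \eqref{eq-WS} shows that the $C^{k-2}$ function $y\mapsto W(y,0)$
attains its minimum $0$ at $y=0$. Therefore $W(y,0)\le C|y|^{k-2}$, by the mean value theorem if $k=3$
and by Taylor's formula at a critical point if $k=4$. As $\partial_tW$ is bounded, we get
\begin{equation}\label{eq-Wup}
W(y,t)\le C\big(|y|^{k-2}+t\big)\quad\text{in } U.
\end{equation}

Fix a $j$-dimensional space $F$ of smooth functions on $\RR^{\nu-1}$ supported in the unit ball.
Put $\varepsilon:=\alpha^{-1/k}$, and let $\alpha$ be so large that $\varepsilon<r$ and $1/\alpha<r/2$.
To $f\in F$ we associate
\[
u:=e^{-\alpha\rho}v,\qquad
v:=\begin{cases} f(y/\varepsilon)\,(1-t/r)&\text{in } U,\\ 0&\text{in }\Omega\setminus U.\end{cases}
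\]
The function $v$ vanishes for $|y|=r$ and for $t=r$, so $u\in H^1(\Omega)$.
The map $f\mapsto u$ is linear and injective, hence its range $L$ has dimension $j$.

To estimate the Rayleigh quotient on $L$ we may assume that $\int f^2\dd y=1$.
Since $F$ is finite-dimensional, we then have $|f|+|\nabla f|\le C$, and all the constants below are independent of $f$.
For $0<t<1/\alpha$ one has $(1-t/r)e^{-\alpha t}\ge 1/(2e)$, which gives
\begin{equation}\label{eq-norm}
\|u\|^2\ge C^{-1}\,\frac{\varepsilon^{\nu-1}}{\alpha}.
\end{equation}
The square bracket in \eqref{eq-id} vanishes outside the part of $U$ where $|y|\le\varepsilon$.
On that part, by \eqref{eq-Wup}, it is at most
\[
C\big(\varepsilon^{-2}+\alpha^2t^2+\alpha\varepsilon^{k-2}+\alpha t\big)\le C\alpha^{2/k}(1+\alpha t)^2,
\]
because $\varepsilon^{-2}=\alpha\varepsilon^{k-2}=\alpha^{2/k}\ge1$.
Lemma~\ref{lem2} and \eqref{eq-norm} now yield
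\begin{align*}
q^\Omega_\alpha(u,u)-\Lambda_\alpha\|u\|^2
&\le C\alpha^{2/k}\,\varepsilon^{\nu-1}\int_0^\infty(1+\alpha t)^2e^{-2\alpha t}\dd t\\
&\le C\alpha^{2/k}\,\frac{\varepsilon^{\nu-1}}{\alpha}
\le C\alpha^{2/k}\|u\|^2.
\end{align*}
Using $L$ in \eqref{eq-minmax} we obtain the upper bound in \eqref{eq-goal},
and Theorem~\ref{thm1} is proved. \qed

\end{document}
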